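\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PGq}{\operatorname{PG}(2,q)}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\wps}{w_{\mathrm{p}}}
\newcommand{\cone}{\mathcal{K}(\mathbf{H})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Short Proofs of Pseudo-Weight Bounds for \\
       Tanner Graphs from Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Linear programming decoding falls short of maximum-likelihood decoding
  because of pseudo-codewords that are not codewords. For the code of the
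  projective plane $\PGq$, $q$ even, Smarandache and Vontobel gave lower
  bounds on the pseudo-weight of four classes of such vectors. We prove their
  main bound, for vectors of zeros and ones, in one paragraph of counting. We
  then give a second short argument that yields all four bounds at once. It
  shows that a pseudo-codeword with fewer than $\frac32(q+2)$ non-zero
  components is a multiple of a codeword. This threshold is best possible for
  $q = 2, 4, 8$.
\end{abstract}

\noindent\textbf{Index terms} --- Linear programming decoding,
pseudo-codewords, pseudo-weight, projective planes, stopping sets, sets
without tangents.

\section{Introduction}

The errors of the linear programming decoder~\cite{FWK} are governed by
pseudo-codewords, and the harm that a pseudo-codeword can do is measured by
its pseudo-weight~\cite{VK}. For the code of the plane $\PGq$, $q$ even, the
smallest pseudo-weight equals the minimum distance $q+2$. Smarandache and
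Vontobel~\cite{SV} showed that several classes of non-codewords stay strictly
above this value. Their main bound~\cite[Th.~13]{SV}, proved in an appendix of
that paper, concerns vectors of zeros and ones. Three further
theorems~\cite[Ths.~18, 19, 22]{SV}, each with its own proof, allow twos and
threes as well.

This paper has two aims. The first is to prove the main bound with as little
as possible: we need only look at the lines through a point. The second is to
replace all four proofs by a single one, which rests on a different idea and
gives more. The two arguments are independent of each other, and neither uses
a result from the literature.

Sec.~\ref{sec:codes} recalls the definitions. Sec.~\ref{sec:binary} contains
the first argument and Sec.~\ref{sec:arbitrary} the second. In
Sec.~\ref{sec:tangents} we compare with earlier work in finite geometry, and
Sec.~\ref{sec:conclusions} concludes.

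Throughout, $q$ is a power of two and $\Fq$ is the field with $q$ elements.
For a real vector $\vomega$, we write $\supp(\vomega)$ for the set of
positions of its non-zero components, and $\lVert\vomega\rVert_1$ and
$\lVert\vomega\rVert_2$ for its usual norms.

\section{The Codes and Their Fundamental Cone}
\label{sec:codes}

In $\PGq$ every line has $q+1$ points and every point is on $q+1$ lines. Let
$\mathbf{H}$ be the incidence matrix, with a row for each line and a column
for each point. We consider the binary code with parity-check matrix
$\mathbf{H}$~\cite{KLF}. Its \emph{codewords} are the vectors of zeros and
ones whose support meets every line in an even number of points.

The \emph{fundamental cone} $\cone$ consists of the non-negative real vectors
$\vomega = (\omega_P)$ such that
\begin{align}
  \omega_P \leq \sum_{Q \in L \setminus \{P\}} \omega_Q
  \qquad \text{for every line $L$ and every point $P \in L$.}
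  \label{eq:cone}
\end{align}
Its elements, which include the codewords, are the \emph{pseudo-codewords}.
The \emph{pseudo-weight} of $\vomega \neq \mathbf{0}$ on the additive white
Gaussian noise channel is
\begin{align*}
  \wps(\vomega) = \frac{\lVert\vomega\rVert_1^2}{\lVert\vomega\rVert_2^2}.
\end{align*}
For a vector of zeros and ones this is the size of the support.

Let $S$ be the support of a non-zero pseudo-codeword $\vomega$, and call a
line \emph{long} if it contains at least three points of $S$. We will use two
observations.
\begin{itemize}
  \item[(a)] No line meets $S$ in exactly one point, and if a line meets $S$
    in exactly two points then $\vomega$ has the same value at both. This is
    immediate from~\eqref{eq:cone}.
  \item[(b)] A point $P \in S$ is on at most $|S|-q-2$ long lines; in
    particular $|S| \geq q+2$. Indeed, the $q+1$ lines through $P$ partition
    $S \setminus \{P\}$. Each contributes at least one point by~(a), and each
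    long one at least two.
\end{itemize}

\section{Bounds on the Pseudo-Weight}

\subsection{Pseudo-Codewords with Binary Components}
\label{sec:binary}

\begin{Theorem}[{\cite[Th.~13]{SV}}]
  \label{th:main}
  Let $\vomega \in \cone$ be a vector of zeros and ones that is not a
  codeword. Then
  \begin{align*}
    \wps(\vomega)
      \geq \left\lceil \frac{q}{2} + 1 + \frac12\sqrt{q^2+16q+16} \right\rceil
      \geq q+4.
  \end{align*}
\end{Theorem}

\begin{proof}
  Let $S = \supp(\vomega)$ and $m = |S| = \wps(\vomega)$. Call a line
  \emph{odd} if it meets $S$ in an odd number of points. There is an odd line,
  and we claim that there are at least $q+1$. This is clear if all lines are
  odd. Otherwise both parities occur, so $|S \setminus \ell|$ is odd for some
  line $\ell$. For each of the $q+1$ points $X \in \ell$, the other $q$ lines
  through $X$ cover every point off $\ell$ once and $X$ an even number of
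  times, so one of them is odd. Different points $X$ give different lines,
  which proves the claim. Odd lines are long by~(a), so counting their
  incidences with $S$ by means of~(b) gives
  \begin{align*}
    3(q+1) \leq m\,(m-q-2).
  \end{align*}
  Solving for the positive integer $m$ gives the first inequality. The second
  holds because $q^2+16q+16 > (q+4)^2$.
\end{proof}

\begin{Remark}
  The count of $q+1$ odd lines and the final quadratic inequality are those
  of~\cite[App.~A.1]{SV}; the simplification lies in how each is reached.
  There, the first is obtained by contradiction, by passing to the dual plane
  and positioning a weight-$2q$ word in the kernel of $\mathbf{H}^{\mathsf T}$
  so that it meets exactly one odd check. The second comes from the identity
  $\mathbf{H}^{\mathsf T}\mathbf{H} = q\mathbf{I} + \mathbf{J}$, with
  $\mathbf{J}$ the all-ones matrix, and an estimate of the squared norm of the
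  real syndrome. Above, both come from the standard device of counting along
  the lines through a point. The proof is valid in every projective plane of
  even order.
\end{Remark}

\subsection{Pseudo-Codewords with Arbitrary Components}
\label{sec:arbitrary}

Instead of counting the odd lines, we now isolate one of them with a
polynomial. We represent a line by a non-zero vector $L \in \Fq^3$ and a point
by a non-zero linear form $P$ in the variables $x,y,z$, both up to scalars, so
that $P$ is on $L$ exactly when $P(L) = 0$. A homogeneous polynomial whose
degree is a multiple of $q-1$ has a well-defined value at each line. We write
$D_{xy}$ for the formal derivative $\partial^2 D / \partial x\,\partial y$.

\begin{Lemma}
  \label{lemma:sum}
  If $D \in \Fq[x,y,z]$ is homogeneous of degree $2q$, then
  $\sum_{L \ni P} D_{xy}(L) = 0$ for every point $P$.
\end{Lemma}

\begin{proof}
  By linearity we may take $D = x^a y^b z^c$. In characteristic two we have
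  $D_{xy} = 0$ unless $a$ and $b$ are odd. In that case $c$ is even, so
  $D_{xy} = g^2$ for a monomial $g$ of degree $q-1$. As squaring is additive,
  it suffices to show that $\sum_{L \ni P} g(L) = 0$.

  If $L_0$ and $L_1$ are two lines through $P$, then the lines through $P$ are
  $L_1$ and $L_0 + tL_1$, $t \in \Fq$. As a polynomial in $t$, $g(L_0+tL_1)$
  is $g(L_1)\,t^{q-1}$ plus terms of lower degree. Its sum over $\Fq$ is
  $-g(L_1)$, because $\sum_t t^j$ is $0$ for $0 \leq j < q-1$ and $-1$ for
  $j = q-1$.
\end{proof}

\begin{Theorem}
  \label{th:support}
  If $\vomega \in \cone$ is not a multiple of a codeword, then
  \begin{align*}
    |\supp(\vomega)| \geq \frac32\,(q+2).
  \end{align*}
\end{Theorem}

\begin{proof}
  Let $S = \supp(\vomega)$, and suppose to the contrary that
  $m = |S| \leq \frac32 q + 2$. Partition $S$ according to the value of
  $\vomega$. Some class $A$ is not the support of a codeword: otherwise there
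  would be at least two classes, each with at least $q+2$ points by~(b). Call
  a line \emph{odd} if it meets $A$ in an odd number of points. Odd lines
  exist, and by~(a) they are long. (For a vector of zeros and ones, $A$ is
  just $S$.)

  Let $\ell$ be an odd line with the fewest points of $S$. List the points of
  $S$, omitting all but two of those on $\ell$, and let $P$ be an omitted
  point. Any other odd line loses at most one point. If it is left with only
  two, then it had three; hence $\ell$ had three, $P$ is the only omitted
  point, and the line passes through $P$. For each such line, list one of its
  two remaining points, which are not on $\ell$, a second time. Since $\ell$
  is itself a long line through $P$, there are at most $m-q-3$ repetitions
  by~(b). The list now has at most
  \begin{align*}
    (m-1) + (m-q-3) \leq 2q
  \end{align*}
  entries, with exactly two on $\ell$ and at least three on every other odd
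  line.

  Choose coordinates in which the two entries on $\ell$ are the forms $x$ and
  $y$, so that $\ell = (0,0,1)$. Pad the list to length $2q$ with copies of
  $z$, and let $D$ be the product of its entries. Then $D = xyE$ with
  $E(\ell) \neq 0$, and the product rule gives $D_{xy}(\ell) = E(\ell)$. At
  any other odd line at least three factors of $D$ vanish, and so $D_{xy}$
  vanishes too. Summing Lemma~\ref{lemma:sum} over the points of $A$, we reach
  the contradiction
  \[
    0 = \sum_{L} |A \cap L|\, D_{xy}(L)
      = \sum_{L \text{ odd}} D_{xy}(L)
      = E(\ell) \neq 0. \qedhere
  \]
\end{proof}

To pass from the support to the pseudo-weight we use the classical inequality
of Kantorovich, which plays the same role in~\cite[Cor.~12]{SV}. We include
its usual proof.

\begin{Corollary}
  \label{cor:weight}
  Let $\vomega \in \cone$ not be a multiple of a codeword, and let $r$ be the
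  ratio of its largest component to its smallest non-zero component. Then
  \begin{align*}
    \wps(\vomega) \geq \frac{6r}{(r+1)^2}\,(q+2).
  \end{align*}
\end{Corollary}

\begin{proof}
  Let the $m$ non-zero components lie between $a > 0$ and $ra$. Summing
  $(\omega_P - a)(ra - \omega_P) \geq 0$ over the support gives
  \begin{align*}
    (r+1)\,a\,\lVert\vomega\rVert_1
      \geq \lVert\vomega\rVert_2^2 + r a^2 m
      \geq 2a\sqrt{rm}\,\lVert\vomega\rVert_2 .
  \end{align*}
  Hence $\wps(\vomega) \geq 4rm/(r+1)^2$, and Th.~\ref{th:support} applies.
\end{proof}

The cases $r = 1, 2, 3$ contain the four theorems of~\cite{SV}, as the
following table shows. In the last three rows $\vomega$ takes two different
non-zero values, so it is not a multiple of a codeword.

\begin{center}
  \small
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{lp{5.3cm}lcl}
    In~\cite{SV} & Non-zero components of $\vomega$ & Bound there & $r$
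      & Cor.~\ref{cor:weight} \\ \hline
    Th.~13 & ones; not a codeword & see Th.~\ref{th:main} & $1$
      & $\frac32(q+2)$ \\
    Th.~18 & ones and twos, both present & $\frac{32}{27}(q+2)$ & $2$
      & $\frac43(q+2)$ \\
    Th.~19 & the same, with at least $q+2$ ones & $\frac43(q+2)$ & $2$
      & $\frac43(q+2)$ \\
    Th.~22 & ones, threes, and possibly twos & $\frac98(q+2)$ & $3$
      & $\frac98(q+2)$
  \end{tabular}
\end{center}

The first row proves Th.~\ref{th:main} again, because $\frac32(q+2)$ is an
integer and equals $\frac q2 + 1 + \frac12\sqrt{4q^2+16q+16}$. The second row
shows that the condition on the number of ones in~\cite[Th.~19]{SV} can be
dropped. Likewise, \cite[Th.~22]{SV} assumes that $\vomega$ is an unscaled
pseudo-codeword, and this is not needed.

\begin{Example}
  \label{ex:tight}
  For $q = 2, 4, 8$ there are two codewords of weight $q+2$ whose supports
  share $\frac12(q+2)$ points~\cite[Ex.~21]{SV}. By~(a) and~(b), each support
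  is a hyperoval, i.e., it meets every line in zero or two points. No line
  meets the union in exactly one point, so the indicator vector of the union
  is a pseudo-codeword. It is not a codeword, because the line joining a shared
  point to an unshared one meets the union in three points. Its weight is
  $\frac32(q+2)$. Moreover, the real sum of the two codewords has $q+2$ ones
  and $\frac12(q+2)$ twos, and hence pseudo-weight $\frac43(q+2)$. For these
  $q$, therefore, Th.~\ref{th:support} and the cases $r = 1, 2$ of
  Cor.~\ref{cor:weight} are tight.
\end{Example}

\subsection{Connection to Sets without Tangents}
\label{sec:tangents}

A set that no line meets in exactly one point is called a stopping set in
coding theory and a set without tangents in finite geometry; see~\cite{VdV}
for this correspondence. The supports of codewords are called sets of even
type. Th.~\ref{th:support} thus shows that \emph{a set without tangents in
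$\PGq$, $q$ even, with fewer than $\frac32(q+2)$ points is of even type.}

The closest earlier work on the geometric side is by Blokhuis, Sz\H{o}nyi, and
Weiner~\cite{BSW}, who proved that a set without tangents that is not of even
type has at least $q + 1 + \sqrt{q/6}$ points (see also~\cite[Th.~3.3]{HN}).
The stability theorem of Weiner and Sz\H{o}nyi~\cite{WS} leads to a bound of
roughly $q + 3\sqrt{q}$. Both improve on Th.~\ref{th:main} for large $q$, by
longer arguments. We know of no earlier bound that exceeds $q$ by a constant
factor. Unions of two intersecting hyperovals, as in Ex.~\ref{ex:tight}, were
already considered in~\cite{BSW}, and Dover~\cite{Dover} constructed such
unions with $2q-1$ points for every even $q \geq 8$.

The tools of Sec.~\ref{sec:arbitrary} are classical. Encoding points by a
product of linear forms is due to R\'edei~\cite{Redei}. Bounding the degree of
a polynomial that vanishes on all but one element of a set is the method of
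Jamison~\cite{Jamison} and of Brouwer and Schrijver~\cite{BS}. That a form of
degree $q-1$ sums to zero over a projective line is familiar from generalized
Reed--Muller codes~\cite{DGM}. Derivatives of R\'edei products, and the parity
of exponents in characteristic two, also appear in recent work on other
problems~\cite{Sziklai, CH}. The step that we believe to be new is to edit the
product until one odd line is a double zero and all others are at least
triple. The mixed derivative then separates that line from the rest, and since
it is a square, the degree that can be afforded is doubled.

\section{Conclusions}
\label{sec:conclusions}

The main pseudo-weight bound of~\cite{SV} follows from a parity observation
and an incidence count. All four bounds follow from one statement about
supports, which improves two of them and removes a hypothesis from each of the
other two. We have not determined whether Th.~\ref{th:support} is tight for
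any $q \geq 16$; by~\cite{Dover}, the true threshold lies between
$\frac32 q + 3$ and $2q-1$. Also, Cor.~\ref{cor:weight} exceeds $q+2$ only for
$r < 2+\sqrt3$, so pseudo-codewords with widely spread components call for
further ideas.

\end{document}
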